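# Large deviations for discontinuous statistics under transverse communication

Claude

*Autonomous unpublished manuscript*

We study Markov processes on a polyhedral cone whose transition mechanism is constant on each face of a finite subdivision. We give a necessary and sufficient condition for local large deviation estimates to extend to the sample path large deviation principle with an integral rate function. For lattice walks, we replace the communication and finite range hypotheses of Dupuis and Ellis and of Ignatiouk-Robert by communication transverse to the faces and a moment condition that is also necessary. Finally, for walks with bounded jumps on $\mathbb Z_+^N$, we show that irreducibility of all induced chains guarantees the large deviation principle if and only if $N\le2$.

## 1. Introduction

The rates of a queueing network change abruptly when a queue empties or overtakes another one. Large deviation estimates for such processes are first obtained along segments lying in one region of constant dynamics, and must then be assembled. The known general results assemble them by assuming that the process can be steered in every direction. This paper asks how much steering is really needed.

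### 1.1. Sample path large deviation principle

Let $X$ be a càdlàg Markov process on a subset $E$ of a closed convex cone $\mathcal E\subset\mathbb R^N$. For real $n\ge1$ put $Z_n(t)=X(nt)/n$, and write $\mathbb P_z$ for the law given $Z_n(0)=z\in E/n$. Every point of $\mathcal E$ is assumed to be a limit of points $z_n\in E/n$. For events $B_n$, set

$$\underline p_x(B_n)=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\inf_{|z-x|<\varepsilon}\frac1n\log\mathbb P_z(B_n),$$

and define $\overline p_x(B_n)$ in the same way with $\limsup$ and $\sup$.

As in [4, 10], the *sample path large deviation principle* (LDP) holds with a lower semicontinuous rate function $J$ on the Skorohod space $D([0,T],\mathcal E)$ if, for all $x\in\mathcal E$, all open sets $\mathcal O$ and all closed sets $\mathcal C$,

$$\underline p_x(Z_n\in\mathcal O)\ge-\inf\{J(\phi):\phi\in\mathcal O,\ \phi(0)=x\},\tag{1}$$

$$\overline p_x(Z_n\in\mathcal C)\le-\inf\{J(\phi):\phi\in\mathcal C,\ \phi(0)=x\}.\tag{2}$$

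We require this for every $T>0$. We call $J$ *good* if it is finite only on absolutely continuous paths and the sets $\{J\le c,\ |\phi(0)|\le c\}$ are compact.

### 1.2. Local sample path large deviation principle

For a continuous path $\phi:[0,T]\to\mathcal E$ and the uniform norm $\|\cdot\|$, let

$$w(\phi)=\lim_{\delta\to0}\underline p_{\phi(0)}(\|Z_n-\phi\|<\delta),\qquad W(\phi)=\lim_{\delta\to0}\limsup_{n\to\infty}\sup_z\frac1n\log\mathbb P_z(\|Z_n-\phi\|<\delta).$$

Restricting $n$ to integers changes neither quantity. Always $w\le W\le0$, and an LDP with rate function $J$ forces $w=W=-J$ on continuous paths. The *local* principle is the equality $w=W$ for affine paths.

Dupuis and Ellis [4] proved the local principle for lattice walks with bounded jumps under the following communication condition.

**(B1)** Any two states $y,y'$ are joined by at most $C|y-y'|$ transitions whose rates are bounded below.

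Ignatiouk-Robert [10] found a gap in their passage to (2) and closed it on the orthant. She attaches a convex function $L_\Lambda$ to each face $B_\Lambda$, where $\Lambda$ is the set of positive coordinates, and assumes:

- **(A1)** $w(\phi)\ge-TL_\Lambda(v)$ for affine paths of velocity $v$ lying in $B_\Lambda$ for $0<t<T$.
- **(A2)** The function attached to the interior is finite near $0$.
- **(A3)** The probability of going from near $x\in B_\Lambda$ to near $y\in B_\Lambda$ in time $T$, with the coordinates in $\Lambda$ staying positive, decays at rate at least $TL_\Lambda((y-x)/T)$.

Her Theorem 1 identifies $-w$ and $-W$ with an integral functional on absolutely continuous paths. Her Theorem 2 deduces the LDP from the rough upper bound of [5], and her Theorem 3 verifies the hypotheses under bounded jumps and (B1).

To our knowledge these remain the most general results in arbitrary dimension. More explicit ones exist for a hyperplane [1], the quadrant [2, 12], and a half-space with unbounded jumps [11]. For join-the-shortest-queue, where (A2) and (B1) can fail, Puhalskii and Vladimirov [13] proved an LDP through uniqueness for an associated fluid model.

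### 1.3. Results

Theorems 1 and 2 show that, for partially homogeneous processes, the local upper estimate alone gives the integral upper bound, so (A3) is not needed. They also replace (A2) by a condition that is necessary and sufficient. An example shows that this condition is not automatic: (A1) and (A3) do not imply an LDP.

Theorem 3 treats lattice walks on any rational polyhedral subdivision, assuming communication only transversally to the faces. The asymptotics of tubes hold without any moment assumption. The LDP holds with a good rate function exactly when all exponential moments are finite. For bounded jumps and a symmetric transition graph, transverse communication is also necessary if the time spent on each face is recorded (Proposition 3.1).

One would like to go further and assume only that the induced chains are irreducible. Theorem 4 settles this on the orthant: it is enough for $N\le2$, and not for any $N\ge3$. The counterexample concerns the LDP as defined by (1) and (2). We do not know whether, with all induced chains irreducible, the LDP can also fail from one fixed initial state.

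Several ingredients are borrowed. Local chains come from [4] and induced chains from [6]. The induction over faces, the replacement of small excursions by chords, the truncation method for convergence parameters and the covering argument of Section 5 come from [9, 10]. Our upper bound adapts the blow-up method of the calculus of variations [7]. Expanding spirals like that of Section 6.3 are familiar from unstable networks [15].

Section 2 states the general theorems and Section 3 applies them to walks. Sections 4, 5 and 6 prove Theorems 1, 2 and 4. One local estimate is proved in the Appendix.

## 2. General results

### 2.1. Definitions and assumptions

Let $h_1,\dots,h_m$ be linear forms with integer coefficients, and let $\mathcal E=\{x:h_j(x)\ge0\text{ for }j\le m_0\}$. A *face* is a class of points of $\mathcal E$ with the same signs of $h_1,\dots,h_m$. For a face $F$ put

$$J_F=\{j:h_j=0\text{ on }F\},\qquad V_F=\bigcap_{j\in J_F}\ker h_j,$$

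$$U_F=\{x\in\mathcal E:\ h_j(x)\text{ has the same sign as on }F\text{ for all }j\notin J_F\}.$$

The face $F=U_F\cap V_F$ is a convex cone, open in $V_F$. The set $U_F$ is open in $\mathcal E$, and consists of $F$ and of faces $G$ with $J_G\subsetneq J_F$. Two points of $U_F$ that differ by an element of $V_F$ lie in the same face. For the face containing $0$, $U_F=\mathcal E$.

We make two standing assumptions. The first expresses partial homogeneity. The second only excludes forced instantaneous motion.

**(H1)** $W(\phi+u)=W(\phi)$ whenever $u\in V_F$ and both paths take values in $U_F$.

**(H2)** For all $\delta,R>0$ there is $s>0$ such that
$$\liminf_n\inf_{|z|\le R}\frac1n\log\mathbb P_z\Big(\sup_{t\le s}|Z_n(t)-z|<\delta\Big)\ge-\delta.$$

Let $L_F:V_F\to[0,\infty]$ be convex and lower semicontinuous. For $x\in F$, put $L(x,v)=L_F(v)$ if $v\in V_F$, and $L(x,v)=\infty$ otherwise. Define

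$$I(\phi)=\int_0^TL(\phi(t),\dot\phi(t))\,dt$$

for absolutely continuous $\phi$, and $I(\phi)=\infty$ otherwise. For absolutely continuous $\phi$, we have $\dot\phi(t)\in V_F$ for almost all $t$ with $\phi(t)\in F$.

A *segment* is an affine path $x+tv$, $0\le t\le T$, contained in a single face $F$. Consider two conditions.

**(L)** $w(\phi)=W(\phi)=-TL_F(v)$ for every segment.

**(S)** Suppose $I(\phi)<\infty$, $x=\phi(0)\in F$, and $\phi(t)\notin F$ for $t>0$. Then for every $\delta>0$ there are $\sigma,s\in(0,\delta)$ such that, for all $\eta>0$,
$$\underline p_x\Big(\sup_{t\le s}|Z_n(t)-x|<\delta,\ \operatorname{dist}\big(Z_n(s)-\phi(\sigma),V_F\big)<\eta\Big)\ge-\delta.$$

Thus (S) asks that a path of finite cost leaving a face can be started cheaply, up to an uncontrolled translation along that face.

### 2.2. The main theorems

**Theorem 1.** *Assume* (H1) *and* (H2).

(i) *If $W(\phi)\le-TL_F(v)$ for every segment, then $W\le-I$ on all absolutely continuous paths.*

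(ii) *The equalities $w=W=-I$ hold on all absolutely continuous paths if and only if* (L) *and* (S) *hold.*

**Theorem 2.** *Assume* (H1), (H2), *and that* (2) *holds with some good rate function $\tilde I$. Under the hypothesis of Theorem* 1(i), *the bound* (2) *holds with $I$. The LDP holds with rate function $I$ if and only if* (L) *and* (S) *hold, and $I$ is then good.*

These theorems contain the tube asymptotics and the LDP of [10]. Under (A1)–(A3), Lemma 4.2 of [10] bounds each $L_\Lambda$ by a constant $c$ on small tangential velocities. Constant paths then give (H2), by compactness. The affine path from $\phi(0)$ to $\phi(\sigma)$, run in a short time $s$ with $\sigma$ much smaller than $s$, costs at most $cs$ and gives (S). Finally, (A3) can replace (H1); see the remark after Proposition 4.1.

For the upper bound, we magnify a path at its points of differentiability, where it becomes a segment. For the lower bound, we follow a tangential translate of each excursion from a face. The translate has the same cost as the excursion, so tangential errors never have to be corrected.

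## 3. Application: lattice walks and queueing networks

Let $E=\mathcal E\cap\mathbb Z^N$ and fix an integer $K\ge1$. The *type* $a(y)$ of $y\in E$ is the vector $(h_j(y))_j$ with each entry truncated to $[-K,K]$. To each of the finitely many types attach a finite measure $\mu_a$ on $\mathbb Z^N\setminus\{0\}$. The walk $X$ has rates

$$q(y,y')=\mu_{a(y)}(y'-y),\qquad y,y'\in E.$$

Let $\bar q$ be the sum of the masses of the $\mu_a$. The *orthant model* is the case $\mathcal E=\mathbb R_+^N$, $h_j(x)=x_j$, $K=1$. It is the model of [10] without finite range or communication.

The *local chain* $X_F$ is obtained by deleting the constraints $h_j\ge0$ for $j\notin J_F$, and freezing the corresponding entries of the type at $\pm K$ according to their signs on $F$. Denote its state space by $E_F$. It is invariant under the lattice $\Gamma_F=V_F\cap\mathbb Z^N$, and $X_F$ modulo $\Gamma_F$ is the *induced chain* of $F$. For the face containing $0$, $X_F=X$. We write $P^F_y$ and $E^F_y$ for probability and expectation under $X_F$ started at $y$.

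*Transverse communication*, denoted **(C)**, means that there are $C>0$ and $\gamma\in(0,1)$ such that both of the following hold for every face $F$ and every $y\in E_F$.

- **(C$_{\rm in}$)** $X_F$ can go from $y$ to $\Gamma_F$ in at most $C\operatorname{dist}(y,V_F)$ steps, each of rate at least $\gamma$.
- **(C$_{\rm out}$)** $X_F$ can go from $\Gamma_F$ to $y$ in the same manner.

Steps of rate at least $\gamma$ have length at most some constant $d$, because the measures $\mu_a$ are finite. Condition (B1), applied far along $F$, implies (C). Unlike (B1), condition (C) requires no control of the displacement along $V_F$.

For $\alpha,v\in V_F$ define

$$\lambda_F(\alpha)=\sup_{t>0}\frac1t\log E_0^F\big[e^{\langle\alpha,X_F(t)\rangle};X_F(t)\in V_F\big],\qquad L_F(v)=\sup_{\alpha\in V_F}\big(\langle\alpha,v\rangle-\lambda_F(\alpha)\big).\tag{3}$$

By supermultiplicativity the supremum over $t$ is also the limit as $t\to\infty$, so this is the formula of [9, 10]. We allow $\lambda_F(\alpha)=\infty$. Finally put $\nu(z)=\max_{y\in E}q(y,y+z)$, with $q=0$ when $y+z\notin E$, and consider the condition

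$$\sum_z\nu(z)e^{\theta|z|}<\infty\quad\text{for all }\theta>0.\tag{M}$$

**Theorem 3.** *Assume* (C), *and define $I$ through* (3).

(i) *With no moment assumption, $w=W=-I$ on all absolutely continuous paths.*

(ii) *The LDP holds with a good rate function if and only if* (M) *holds. The rate function is then $I$.*

**Theorem 4.** *Consider orthant models with bounded jumps, all of whose induced chains, including $X$ itself, are irreducible.*

(i) *If $N\le2$, the LDP holds with the good rate function $I$.*

(ii) *For every $N\ge3$ there is such a model that satisfies no LDP.*

**Examples.** Take the forms $x_i$ and $x_i-x_j$ on the orthant. Suppose that every nonempty queue can lose a single customer. Suppose also that each $i$ belongs to a set $A_i$ such that, in every state, some shortest queue of $A_i$ can gain a single customer. Any other transitions, such as routing or batch arrivals, are allowed.

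Then (C) holds. In $X_F$, departures equalize the coordinates that are tied on $F$ and empty those that vanish on $F$. Conversely, arrivals raise all the vanishing coordinates above any target in linearly many steps, and departures then produce the target modulo $\Gamma_F$.

Condition (C) also survives the addition of coordinates that count transitions, whereas (A2) does not. So Theorem 3 gives joint principles for queue lengths and cumulative flows. In particular, let $\widehat X$ consist of $X$ and one counter for each face $F$, which increases by one at rate $1$ while $X\in F$.

**Proposition 3.1.** *Suppose the jumps are bounded. If $\widehat X$ satisfies an LDP, then* (C$_{\rm in}$) *holds. If moreover $q(y,y')>0$ implies $q(y',y)>0$, then $\widehat X$ satisfies an LDP if and only if* (C) *holds.*

We now prove Theorem 3 and Proposition 3.1. Put $\kappa=\bar q+\log(1/\gamma)$. By uniformization, a prescribed path of $k\le t$ steps, each of rate at least $\gamma$, is the exact trajectory on $[0,t]$ with probability at least

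$$e^{-\bar qt}(\gamma t)^k/k!\ \ge\ e^{-\kappa t}.\tag{4}$$

**Lemma 3.1.** *For paths in $U_F$, the quantities $w$ and $W$ are the same for $X$ and $X_F$. Assumptions* (H1) *and* (H2) *hold.*

*Proof.* Let $B\subset U_F$ be compact. For large $n$ the two chains have the same rates between points of $nB$. Their total rates there differ only through jumps of length at least a constant times $n$, hence by $o(1)$ uniformly. So the likelihood ratio on trajectories that stay in $nB$ up to time $nT$ is $e^{o(n)}$.

Now (H1) follows from invariance under $\Gamma_F$, since every point of $V_F$ is within bounded distance of $\Gamma_F$. For (H2), the walk stays still up to time $ns$ with probability at least $e^{-\bar qns}$. ∎

**Lemma 3.2.** *If* (C$_{\rm in}$) *holds at $F$, then $w(\phi)\ge-TL_F(v)$ for every segment in $F$.*

The proof is in the Appendix.

**Lemma 3.3.** *If* (C) *holds at $F$, then $W(\phi)\le-TL_F(v)$ for every segment in $F$.*

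*Proof.* We may work with $X_F$ and the path $tv$. Let $y\in E_F$ with $|y|<\delta n$, and put $A=\{|X_F(nT)-nTv|<\delta n\}$.

Starting from $0$, use (C$_{\rm out}$) to reach a point of $y+\Gamma_F$ in time $C\delta n$. Then realize the corresponding translate of $A$. Finally use (C$_{\rm in}$) to return to $\Gamma_F$ in time $C\delta n$. With $t=nT+2C\delta n$ and $c=2dC+2$, inequality (4) gives

$$e^{-2\kappa C\delta n}P^F_y(A)\le P_0^F\big(X_F(t)\in V_F,\ |X_F(t)-nTv|\le c\delta n\big)\le e^{t\lambda_F(\alpha)-nT\langle\alpha,v\rangle+c\delta n|\alpha|}.$$

For each $\alpha$ with $\lambda_F(\alpha)<\infty$, let $n\to\infty$ and then $\delta\to0$. Optimizing over $\alpha$ finishes the proof. ∎

**Lemma 3.4.** *If* (C) *holds at $F$, then* (S) *holds for the paths starting in $F$.*

*Proof.* We may take $\delta$ so small that the closed $\delta$-ball about $x$ in $\mathcal E$ lies in $U_F$. Choose $s<\delta/(1+\kappa+2d)$, and then $\sigma<\delta$ with $|\phi(\sigma)-x|<s/(3C)$. Choose $y_n\in E$ with $y_n/n\to\phi(\sigma)$.

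If $|z-x|$ is small and $n$ is large, (C) gives a path of $X_F$ from $nz$, through $\Gamma_F$, to $y_n+\Gamma_F$, with at most $ns$ steps. It stays within $\delta n$ of $nx$, so it is also a path of $X$. Apply (4) with $t=ns$. ∎

The next lemma is a simple version of the rough bound of [5].

**Lemma 3.5.** *Under* (M), *the bound* (2) *holds with a good rate function.*

*Proof.* Assume $\nu\ne0$, the other case being trivial. Construct $X$ by thinning a compound Poisson process with jump measure $\nu$. Let $Y(t)$ be the total length of the jumps proposed up to time $t$. Put

$$g(r)=\sup_{\theta\ge0}\Big(\theta r-\sum_z\nu(z)(e^{\theta|z|}-1)\Big).$$

This function is finite, convex and nondecreasing, and it is superlinear by (M). Hence $\tilde I(\phi)=\frac12\int_0^Tg(|\dot\phi|)\,dt$, set to $\infty$ off absolutely continuous paths, is a good rate function.

Divide $[0,T]$ into $k$ intervals of length $\tau$. Let $n\tau\xi_i$ be the increment of $Y(n\,\cdot)$ over the $i$th interval. Chernoff's bound gives $P(g(\xi_i)\ge u)\le e^{-n\tau u}$, so $Ee^{n\tau g(\xi_i)/2}\le2$. Therefore $\frac12\sum_i\tau g(\xi_i)\le c$ outside an event of probability at most $2^ke^{-nc}$. When this inequality holds, the polygonal interpolation $\psi$ of $Z_n$ satisfies

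$$\tilde I(\psi)\le c,\qquad\|Z_n-\psi\|\le2\sup\{\tau r:\tau g(r)\le2c\}.$$

The last bound tends to $0$ as $k\to\infty$.

Let $\mathcal C$ be closed and let $c<\inf\{\tilde I(\phi):\phi\in\mathcal C,\phi(0)=x\}$. By compactness there is $\rho>0$ such that no path of $\mathcal C$ is within uniform distance $\rho$ of a path $\psi$ with $\tilde I(\psi)\le c$ and $|\psi(0)-x|\le\rho$. Taking $k$ large gives $\overline p_x(Z_n\in\mathcal C)\le-c$. ∎

*Proof of Theorem 3.* Part (i) follows from Lemmas 3.1–3.4 and Theorem 1. Under (M), Lemma 3.5 and Theorem 2 give the LDP.

If (M) fails, there are $\theta$ and vectors $z_k$ with $n_k=|z_k|\to\infty$ and $\nu(z_k)\ge e^{-\theta n_k}$. The states $y\in E$ of a given type with $y+z_k\in E$ are the integer solutions of a system of linear inequalities with a fixed integer matrix and right side $O(n_k)$. Such a system, if solvable, has an integer solution of size $O(n_k)$ [8]. Passing to a subsequence, we find $y_k$ with $q(y_k,y_k+z_k)=\nu(z_k)$ and $y_k/n_k\to x$.

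From $y_k$, the first jump equals $z_k$ and occurs before time $n_kT$ with probability at least a constant times $e^{-\theta n_k}$. The paths having a jump of size at least $1$ form a closed set, on which every good rate function is infinite. This contradicts (2). ∎

*Proof of Proposition 3.1.* Suppose (C$_{\rm in}$) fails at $F$. Then there are $y_k\in E_F$, at distance $r_k>0$ from $V_F$, from which $X_F$ cannot reach $\Gamma_F$ in $kr_k$ steps or fewer. The $r_k$ are bounded away from $0$, so $n_k=\sqrt k\,r_k\to\infty$. Translate $y_k$ by $\Gamma_F$ so that $y_k/n_k\to x\in F$.

Let $\phi$ be the path of $\widehat X$ that stays at $x$ while the counter of $F$ grows at unit speed. Starting in $F$ and staying still shows that $W(\phi)>-\infty$. Starting at $y_k$, a thin tube around $\phi$ requires at least $\sqrt k\,n_k$ jumps by time $n_kT$. Since the rates are bounded, $w(\phi)=-\infty$, and no LDP holds.

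For a symmetric graph, (C$_{\rm in}$) is equivalent to (C), and Theorem 3 applied to $\widehat X$ gives the converse. ∎

## 4. Proof of Theorem 1

A subscript $[a,b]$ denotes restriction of a path to that interval, with time shifted. We write $\omega$ for the modulus of continuity of $\phi$. The definitions and the Markov property give the following.

- **(P1)** Under concatenation of paths, $w$ is superadditive and $W$ is subadditive.
- **(P2)** $W$ is upper semicontinuous for uniform convergence.
- **(P3)** If $\phi^h(t)=\phi(ht)/h$ on $[0,T/h]$, then $W(\phi)=hW(\phi^h)$ and $w(\phi)=hw(\phi^h)$.

For $w$ we have semicontinuity only with a fixed initial point.

**Lemma 4.1.** *Under* (H2),
$$w(\phi)=\lim_{\delta\to0}\underline p_{\phi(0)}\Big(\sup_{t\le T-\delta}|Z_n(t)-\phi(t)|<\delta\Big).$$
*Consequently $w(\phi)\ge\limsup_{T'\uparrow T}w_{[0,T']}(\phi)$. Also, $w(\phi)\ge\limsup_kw(\psi_k)$ if $\psi_k\to\phi$ uniformly and $\psi_k(0)=\phi(0)$.*

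*Proof.* The inequality $\le$ is clear. Fix $\rho>0$. For small $\delta$, (H2) and the Markov property at time $T-\delta$ give

$$\underline p_{\phi(0)}\big(\|Z_n-\phi\|<\delta+\rho+\omega(\delta)\big)\ge\underline p_{\phi(0)}\Big(\sup_{t\le T-\delta}|Z_n(t)-\phi(t)|<\delta\Big)-\rho.$$

Let $\delta\to0$ and then $\rho\to0$. The two consequences follow by inclusion of events. ∎

**Proposition 4.1.** *If $W\le-TL_F(v)$ on segments, then $W(\phi)\le-I(\phi)$ for every absolutely continuous $\phi$.*

*Proof.* Let $t<T$ be such that $\phi(t)\in F$ and $v=\dot\phi(t)$ exists and lies in $V_F$. Almost every $t$ has this property for some $F$. Choose $x\in F$ with $x+sv\in F$ for $0\le s\le1$. As $h\downarrow0$, the paths

$$\psi_h(s)=x+\frac{\phi(t+hs)-\phi(t)}h,\qquad0\le s\le1,$$

converge uniformly to this segment. For small $h$, both $\psi_h$ and $\phi(t+h\,\cdot)/h$ take values in $U_F$, and they differ by an element of $V_F$. So (P3) and (H1) give $W_{[t,t+h]}(\phi)=hW(\psi_h)$. By (P2),

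$$\limsup_{h\downarrow0}h^{-1}W_{[t,t+h]}(\phi)\le-L_F(v).\tag{5}$$

Put $\Phi(t)=-W_{[0,t]}(\phi)\ge0$. By (P1), $\Phi(t+h)\ge\Phi(t)-W_{[t,t+h]}(\phi)$, so $\Phi$ is nondecreasing. We may assume $\Phi(T)<\infty$. Then $\Phi$ is differentiable almost everywhere, and (5) gives $\Phi'\ge L(\phi,\dot\phi)$. Hence $\Phi(T)\ge\int_0^T\Phi'\ge I(\phi)$. ∎

*Remark.* This is the only use of (H1) in Theorems 1 and 2. For almost every $t$ there are arbitrarily small $h>0$ with $\phi(t+h)$ in the same face as $\phi(t)$. Under (A3), inequality (5) holds along these $h$ by lower semicontinuity of $L_F$, and this is enough for the proof.

**Proposition 4.2.** *Under* (L) *and* (S), *$w(\phi)\ge-I(\phi)$ for every absolutely continuous $\phi$.*

*Proof.* We prove this for paths with values in $U_F$, by induction on $|J_F|$. We may assume $I(\phi)<\infty$.

*Step 1: paths avoiding $F$.* Each point of the range of $\phi$ has a neighborhood $U_G$ with $|J_G|<|J_F|$. By compactness, $\phi$ splits into finitely many pieces covered by the induction hypothesis, and (P1) applies. When $U_F=F$ there are no such paths, which starts the induction.

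*Step 2: paths with $\phi(t)\notin F$ for $0<t<T$.* By Lemma 4.1 we may shorten the path and assume $\phi(T)\notin F$. By Step 1 we may assume $x=\phi(0)\in F$. Let $\delta$ be small, take $\sigma,s$ from (S), and put

$$B=\{u\in V_F:|u|\le\delta+\omega(\delta)\}.$$

For $u\in B$, the restriction of $\phi+u$ to $[\sigma,T]$ lies in $U_F\setminus F$ and has cost at most $I(\phi)$. By Step 1 there is $\varepsilon_u>0$ with the following property. For large $n$, from any point within $\varepsilon_u$ of $\phi(\sigma)+u$, the process follows this restriction within $\delta$ with probability at least $e^{-n(I(\phi)+\delta)}$.

Cover $B$ by finitely many balls with centers $u$ and radii $\varepsilon_u/2$, and let $\eta$ be the least of these radii. On the event in (S), $Z_n(s)$ is within $\eta$ of $\phi(\sigma)+B$. It is therefore within $\varepsilon_u$ of $\phi(\sigma)+u$ for one of the centers $u$.

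Apply the Markov property at time $s$. The combined trajectory lasts until time $s+T-\sigma>T-\delta$, and its time shift relative to $\phi$ is less than $\delta$. Thus

$$\underline p_x\Big(\sup_{t\le T-\delta}|Z_n(t)-\phi(t)|<3\delta+3\omega(\delta)\Big)\ge-I(\phi)-2\delta.$$

Lemma 4.1 gives $w(\phi)\ge-I(\phi)$.

*Step 3: chords.* We claim that every absolutely continuous $\xi:[0,\tau]\to U_F$ with both endpoints in $F$ satisfies

$$\tau L_F(u/\tau)\le I(\xi),\qquad u=\xi(\tau)-\xi(0).\tag{6}$$

First let $\xi$ be an excursion, meaning that $\xi(t)\notin F$ for $0<t<\tau$. Concatenate $k$ reduced copies of it:

$$\xi_k(t)=\xi(0)+\frac{ju}k+\frac{\xi(kt-j\tau)-\xi(0)}k,\qquad\frac{j\tau}k\le t\le\frac{(j+1)\tau}k,\quad 0\le j<k.$$

These paths converge uniformly to the segment $\xi(0)+tu/\tau$. For large $k$ they lie in $U_F$, and $\xi_k(t)$ is in the same face as $\xi(kt-j\tau)$. Hence $I(\xi_k)=I(\xi)$. Step 2 and (P1) give $W(\xi_k)\ge w(\xi_k)\ge-I(\xi)$. Now (P2) and (L) give (6).

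For general $\xi$, the set $\{t:\xi(t)\notin F\}$ is a countable union of open excursion intervals. Let $v(t)$ be the slope of the chord on each of them, and let $v(t)=\dot\xi(t)$ elsewhere. Then $v\in V_F$ almost everywhere, $\int v=u$, and $\int L_F(v)\le I(\xi)$. Jensen's inequality gives (6).

*Step 4: arbitrary paths in $U_F$.* By Step 1 we may assume that the closed set $\Theta=\{t:\phi(t)\in F\}$ is nonempty. Given $\delta>0$, choose points $t_0<\dots<t_k$ of $\Theta$, from $\min\Theta$ to $\max\Theta$, such that each $(t_{i-1},t_i)$ either misses $\Theta$ or has length at most $\delta$.

Replace $\phi$ by its chord on each of these intervals that meets $\Theta$, and call the result $\psi_\delta$. The chords are segments in $F$, and the other pieces are covered by Step 2. So (L), (6) and (P1) give $w(\psi_\delta)\ge-I(\phi)$. Since $\psi_\delta(0)=\phi(0)$ and $\psi_\delta\to\phi$ uniformly, Lemma 4.1 completes the induction. ∎

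*Proof of Theorem 1.* The two propositions give (i) and the sufficiency in (ii). Conversely, suppose $w=W=-I$ on absolutely continuous paths. Then (L) is a special case. For (S), take $s=\sigma<\delta$ so small that $I_{[0,\sigma]}(\phi)\le\delta$ and $\omega(\sigma)<\delta/2$. The event in (S) then contains a tube around the restriction of $\phi$ to $[0,\sigma]$. ∎

## 5. Proof of Theorem 2

Uniform tubes around a continuous path form a neighborhood base at that path for the Skorohod topology.

*Upper bound.* Let $\mathcal C$ be closed and let $c<\inf\{I(\phi):\phi\in\mathcal C,\phi(0)=x\}$. The set

$$\{\phi\in\mathcal C:\phi(0)=x,\ \tilde I(\phi)\le c\}$$

is compact and consists of absolutely continuous paths. By Theorem 1(i), $W<-c$ on it. So it is covered by finitely many open tubes $\mathcal O_i$ with $\overline p_x(Z_n\in\mathcal O_i)\le-c$. The bound (2) for $\tilde I$ gives the same estimate for the closed set $\mathcal C\setminus\bigcup_i\mathcal O_i$. This proves (2) for $I$.

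*Lower bound and goodness.* Assume (L) and (S). Then (1) follows from $w=-I$ on absolutely continuous paths. Applying (2) for $\tilde I$ to shrinking closed tubes gives $W\le-\tilde I$, so $\tilde I\le I$. Each set $\{I\le c,\ |\phi(0)|\le c\}$ therefore lies in a compact set of absolutely continuous paths. On that set $I=-W$ is lower semicontinuous, by (P2). Hence $I$ is a good rate function.

*Converse.* An LDP with rate function $I$ gives $w=W=-I$ on continuous paths, and Theorem 1(ii) applies. ∎

## 6. Proof of Theorem 4, and a spiral

Throughout this section $X$ is an orthant model with jumps of length at most $d$. Its positive rates are then bounded below.

### 6.1. Dimensions one and two

An irreducible induced chain on $\mathbb Z_+$ has both a positive and a negative jump away from $0$. Repeating one of them and completing with a path of bounded length proves (C) at the corresponding face. With Theorem 3 this settles $N=1$.

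Let $N=2$. The same argument shows that (C) holds at every face except possibly the origin. It also shows that the set $\Delta$ of interior jumps contains both signs in each coordinate.

Put $d'=2d+1$. Where $y_i\ge d'$, the transitions are those of the local chain of axis $i$, and where both coordinates are at least $d'$, the jumps are those of $\Delta$. The same holds for the reversed transition graph, with $-\Delta$. Call axis $i$ *descending* if its local chain has a path from some $y$ to $y-ke_i$ with $k>0$. Define *ascending* likewise with $y+ke_i$. By irreducibility of the induced chain, $y$ can be taken on the axis.

**Lemma 6.1.** (a) *If a sum $u$ of jumps from $\Delta$ has $u_1<0$ and $u_2\le0$, then axis $2$ is descending. The same holds with the indices exchanged.*

(b) *If some axis is descending, then* (C$_{\rm in}$) *holds at the origin.*

*The corresponding statements hold for the reversed graph.*

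*Proof.* (a) In the local chain of axis $2$, we can reach $y_1=0$ from any point while raising $y_2$ by at most a constant $c$. Indeed, repeat the jumps forming $u$ as long as $y_1$ is large, and finish with a path of bounded length.

Now follow a path of $X$ from $(0,R)$ to the origin until $y_2<d'$ for the first time. So far it is a path of the local chain. Continue it to $y_1=0$ as above. It ends with $y_2<d'+c$, which is less than $R$ when $R$ is large.

(b) From a point $y$ within distance $d'$ of a descending axis, the origin is reached in $O(|y|)$ steps. One moves to the axis, repeats a descending path until a fixed bounded set is reached, and uses irreducibility of $X$.

Say axis $1$ is descending, and choose $z\in\Delta$ with $z_2<0$. From a point with both coordinates at least $d'$, repeat $z$ until some coordinate is below $d'$. This takes at most $|y|$ steps, and settles the matter if axis $2$ is descending too. If it is not, (a) gives $z_1\ge0$, so we end near axis $1$. In that case a distant starting point near axis $2$ is first moved to $y_1\ge d'$ in a bounded number of steps.

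These arguments use only the properties listed before the lemma and irreducibility, which reversal preserves. ∎

The last step of a path to the origin is the jump $-y$ from some $y\ne0$. If $y$ is on an axis, that axis is descending. Otherwise $-y\in\Delta$ and Lemma 6.1(a) applies. Thus (C$_{\rm in}$) always holds at the origin.

If some axis is ascending, the reversed lemma gives (C$_{\rm out}$), and Theorem 3 applies. Suppose from now on that neither axis is ascending.

By the reversed form of (a), the rational cone generated by $\Delta$ meets $\mathbb R_+^2$ only at $0$. So some linear form $\ell$ with strictly positive coefficients is nonpositive on $\Delta$. For $b\ge0$, formula (3) then gives $\lambda_F(b\ell)\le0$ in the interior and $\lambda_F(be_i)\le0$ on axis $i$. Hence $L(x,v)=\infty$ whenever $\ell(v)>0$. No path of finite cost leaves the origin, so (S) holds there vacuously.

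By Lemmas 3.1–3.5 and Theorem 2, only the local upper estimate at the origin remains. Write $\lambda_0=\lambda_{\{0\}}(0)=-L_{\{0\}}(0)$.

**Lemma 6.2.** *For an irreducible orthant model with $N=2$ and bounded jumps, the zero path on $[0,T]$ satisfies $W\le\lambda_0T$.*

*Proof.* Here $P_y$ and $E_y$ refer to $X(0)=y$. By irreducibility, $P_0(X(kt+2)=0)\ge c_yP_y(X(t)=y)^k$ with $c_y>0$. Letting $k\to\infty$ gives

$$P_y(X(t)=y)\le e^{\lambda_0t}\qquad\text{for all }y,t.\tag{7}$$

Let $\mu$ be the interior measure. Put $H(\xi)=\sum_z\mu(z)(e^{\langle\xi,z\rangle}-1)$ and $\pi(r)=r\log r-r+1$. Convex duality [14, Theorem 16.3] gives

$$-\inf H=\min\Big\{\sum_{z\in\Delta}\mu(z)\pi\big(r_z/\mu(z)\big):\ r_z\ge0,\ \sum_zr_zz=0\Big\}.$$

Take a rational $r$ in this cone, a time $t$ with all $tr_z$ integers, and $y$ far from the axes. Making exactly $tr_z$ jumps of each kind $z$ in time $t$ brings $X$ back to $y$. By Stirling's formula and (7), $\lambda_0\ge-\sum_z\mu(z)\pi(r_z/\mu(z))$. Rational points are dense in the cone, so $\inf H\le\lambda_0$.

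Fix $\lambda>\lambda_0$ and $\xi$ with $H(\xi)<\lambda$. Let $B=\{y\in\mathbb Z_+^2:|y|\le\delta n\}$, and let $\partial$ be the set of its points having a coordinate at most $d$. Because $N=2$, we have $|\partial|=O(\delta n+1)$. For $A\subset\partial$, let $\tau_A$ be the exit time from $(B\setminus\partial)\cup A$, and set

$$u_A(y)=E_y\int_0^{\tau_A}e^{-\lambda t+\langle\xi,X(t)-y\rangle}dt,\qquad M_k=\max_{|A|=k}\max_yu_A(y).$$

Until $X$ leaves $B\setminus\partial$, the process $e^{-H(\xi)t+\langle\xi,X(t)-y\rangle}$ is a martingale. Therefore

$$u_A(y)\le\frac1{\lambda-H(\xi)}+\max_{b\in A}u_A(b),$$

the last term being absent when $A$ is empty. For $b\in A$, decompose the trajectory at its last departure from $b$ before time $t$. By (7),

$$u_A(b)\le\frac1{\lambda-\lambda_0}\Big(1+\bar q\,e^{d|\xi|}M_{|A|-1}\Big).$$

Thus $M_0\le c$ and $M_k\le c(1+M_{k-1})$, where $c\ge1$ does not depend on $n$ or $\delta$. It follows that $M_{|\partial|}\le e^{O(\delta n+1)}$.

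Keeping only $t\in[nT-1,nT]$ in the integral defining $u_\partial$, we obtain

$$P_y(\tau_\partial>nT)\le e^{\lambda nT+|\lambda|+2|\xi|\delta n}M_{|\partial|}.$$

Let $n\to\infty$, then $\delta\to0$, then $\lambda\downarrow\lambda_0$. ∎

This proves Theorem 4(i).

### 6.2. A counterexample in dimension three

All the following jumps have rate $1$ whenever they stay in $\mathbb Z_+^3$. On every face we allow the *ordinary* jumps

$$\pm2(e_1-e_2),\quad\pm2(e_1+e_3),\quad\pm2(e_2+e_3),\quad3e_1,\quad3e_2,\quad-3e_3.$$

We add the following *special* jumps:

- $(-3,1,0)$ and $(-1,0,1)$ on axis $1$;
- $(1,-3,0)$ and $(0,-1,1)$ on axis $2$;
- $\pm e_3$ on axis $3$, and $e_3$ at the origin.

*The induced chains are irreducible.* Consider a face on which $y_i>0$, so that $y_i$ is unconstrained in the local chain. For each $j\ne i$, ordinary jumps change $y_j$ by $\pm2$ while altering only $y_i$ besides, and another ordinary jump changes $y_j$ alone by an odd amount. Each transverse coordinate can therefore be set to any value independently of the others.

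*The walk is irreducible.* From any state, make $y_1$ large with jumps $3e_1$, and use the local chain of axis $1$ to reach that axis. After one more jump $3e_1$ if necessary, we are at $ke_1$ with $k$ odd.

If $k\ge3$, the jump $(-3,1,0)$ followed by jumps $(-2,2,0)$ leads to $(k-2)e_2$. Symmetrically, $ke_2$ leads to $(k-2)e_1$. So we reach $e_1$ or $e_2$, then $e_3$, then $0$.

Conversely, from $0$ we can climb axis $3$ to any large height, set $y_1,y_2$ using its local chain, and descend by jumps $-3e_3$. A suitable choice of the height gives any target.

*Returning is slow.* Let $f(y)=y_1+y_2-y_3$. Ordinary jumps preserve $f$, except for the three of length $3$, which raise it by $3$. These three are also the only ordinary jumps that change the parity of a coordinate.

Consider a path from $Re_1$, up to the first time that $f<R/2$. Before that time it avoids axis $3$ and the origin. Each special jump thus starts on axis $1$ or $2$, lowers $f$ by $2$, and makes one of the other two coordinates equal to $1$. For two consecutive special jumps there are two possibilities.

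- They start on the same axis. Then that odd coordinate has returned to $0$ in between, so $f$ has been raised by at least $3$.
- They start on different axes. Then $y_1$ has changed by at least $R/2$, which takes at least $R/6$ steps.

Hence $f\ge R-2-12k/R$ after $k$ steps. Reaching $f<R/2$ takes more than $R(R-4)/24$ steps.

*No LDP holds.* Let $\phi(t)=te_3$. Starting from the origin and using only jumps $e_3$ shows that $W(\phi)>-\infty$.

Now start from $Re_1$ with $R=\lfloor n^{2/3}\rfloor$, so that $Z_n(0)\to0$. A thin tube around $\phi$ forces $f(X(nT))<0$. This requires at least a constant times $n^{4/3}$ jumps by time $nT$. The rates are bounded, so $w(\phi)=-\infty$, and no LDP holds.

For $N>3$, append independent reflected simple random walks and let $\phi$ vanish in the new coordinates. This proves Theorem 4(ii). ∎

### 6.3. The local principle does not imply the global one

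Take $N=3$, with indices modulo $3$. Each state has one jump, of rate $1$:

- $-(1,1,1)$ in the interior;
- $2e_{i+1}-e_i$ if $y_i>0$ and $y_{i-1}=0$;
- $e_1$ at the origin.

If $F$ is the interior or a two-dimensional face, with jump $z_F$, put $L_F(rz_F)=\pi(r)$ for $r\ge0$. On the axes and at the origin, put $L_F(0)=1$. All other values are infinite.

**Proposition 6.1.** *This walk satisfies* (A1) *and* (A3), *hence* (L). *Started at $0$, it satisfies no LDP.*

*Proof.* The orbit of $y$ makes $\min_iy_i$ interior jumps and then stays on the boundary, where each jump raises $y_1+y_2+y_3$ by one. On the boundary it passes from the face $\{i-1,i\}$, through axis $i$, to the face $\{i,i+1\}$.

Consider an orbit piece that starts and ends within $\delta n$ of a face $F$, and along which the coordinates positive on $F$ stay positive. If $F$ is the interior or a two-dimensional face, all but $O(\delta n)$ of its jumps equal $z_F$. If $F$ is the origin, it has $O(\delta n)$ jumps, by the growth of the norm. The same holds if $F$ is axis $i$, because its boundary jumps first exhaust $y_{i-1}$ and then only raise $y_{i+1}$. Cramér's bound for the Poisson number of jumps gives (A3).

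For (A1), a constant path costs at most $T$, by not jumping. A nonconstant affine path of finite cost has velocity $rz_F$. An orbit starting within $\varepsilon n$ of its rescaled initial point traces it with error $O(\varepsilon n)$. The sample path lower bound for the Poisson process gives (A1).

Started at $0$, the walk moves along the spiral $\Sigma$ that joins the points $2^ke_{k+1}$, $k\in\mathbb Z$, by straight lines. Its $\ell^1$ norm equals its number of jumps, and $8\Sigma=\Sigma$. Along $n=8^k$, therefore, $Z_n(1)\to e_1$ in probability. Along $n=2\cdot8^k$, $Z_n(1)$ lies in the closed set $\frac12\Sigma\cup\{0\}$, which does not contain $e_1$.

By the first sequence and the upper bound, any rate function would have infimum $0$ over the paths whose value at time $1$ lies in a small ball about $e_1$. The second sequence then contradicts the lower bound. ∎

So (S) does not follow from (L), and (A2) cannot simply be deleted from Theorems 1 and 2 of [10].

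## Appendix

*Proof of Lemma 3.2.* By Lemma 3.1 we may work with $X_F$. For $v\in V_F$, let $-\ell(v)$ be the value of $w$ on the path $tv$, $0\le t\le1$. By invariance and (P3), every affine path in $V_F$ with velocity $v$ and duration $T$ has $w=-T\ell(v)$.

We have $\ell\ge0$ and $\ell(0)\le\bar q$. Lemma 4.1 shows that $\ell$ is lower semicontinuous. Applied with (P1) to paths that alternate rapidly between two velocities, it also shows that $\ell$ is convex. Hence $\ell=\ell^{**}$, where $*$ denotes convex conjugation on $V_F$.

For $t,R>0$, let $\rho_{t,R}$ be the law of $X_F(t)$ under $P_0^F$ on the event

$$\Big\{X_F(t)\in V_F,\ \sup_{s\le t}|X_F(s)|\le R\Big\}.$$

This is a nonzero subprobability measure with finite support. Put

$$\lambda_{t,R}(\alpha)=\frac1t\log\int e^{\langle\alpha,y\rangle}\rho_{t,R}(dy).$$

Start from $y$ with $|y|<\varepsilon n$. By (C$_{\rm in}$) and (4), the chain reaches $\Gamma_F$ at time $C\varepsilon n$, staying within $O(\varepsilon n)$ of $0$, with probability at least $e^{-\kappa C\varepsilon n}$. Then require a translate of the above event on each of the next $\lceil n/t\rceil$ time blocks of length $t$. Conditionally on this, the block increments are independent, with law proportional to $\rho_{t,R}$.

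Mogulskii's theorem [3, Theorem 5.1.2] states that partial sums of bounded i.i.d. vectors follow a straight line, within any fixed tube, at exponential cost per step at most the Cramér transform of the slope. Including the mass of $\rho_{t,R}$, all blocks succeed and their endpoints follow the velocity $v$ with probability at least

$$\exp\big(-n\lambda_{t,R}^*(v)-o(n)\big).$$

Within a block the chain moves by at most $R$. Letting $\varepsilon\to0$ gives $\ell\le\lambda_{t,R}^*$, and so $\ell^*\ge\lambda_{t,R}$. By monotone convergence, $\sup_{t,R}\lambda_{t,R}=\lambda_F$. Hence $\ell=\ell^{**}\le\lambda_F^*=L_F$. ∎
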